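\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\x}{\mathbf x}
\newcommand{\y}{\mathbf y}
\newcommand{\alphas}{\boldsymbol\alpha}
\newcommand{\betas}{\boldsymbol\beta}
\newcommand{\CFa}{\widehat{CF}}
\newcommand{\HFa}{\widehat{HF}}
\newcommand{\tb}{\operatorname{tb}}
\newcommand{\rot}{\operatorname{rot}}
\newcommand{\slk}{\operatorname{sl}}
\newcommand{\os}{Ozsv\'ath--Szab\'o}

\title[A short proof of Hedden's bound]{A short proof of Hedden's bound for Legendrian knots in a contact manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

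\begin{document}

\begin{abstract}
Hedden used the \os\ contact invariant to define an integer $\tau_\xi(K)$ which bounds the classical invariants of the Legendrian representatives of a null-homologous knot $K$. We give a short proof of this bound. The transverse push-off is made into a one-strand braid in a supporting open book, and the Alexander grading of the Honda--Kazez--Mati\'c generator is read off from the straight-line homotopy between two explicit vector fields. The argument uses no surgery, cobordism maps, connected sums, periodic domains or Legendrian Floer invariants.
\end{abstract}

\maketitle

\section{Introduction}

Let $\xi$ be a positive, cooriented contact structure on a closed, connected, oriented three-manifold $Y$. An oriented Legendrian knot $L$ with Seifert surface $F$ has two classical invariants. The Thurston--Bennequin number $\tb(L)$ compares the framing given by $\xi$ with the framing given by $F$. The rotation number $\rot_F(L)$ counts the turns of the tangent vector of $L$ in a trivialization of $\xi|_F$. A knot $K$ positively transverse to $\xi$ has a self-linking number $\slk_F(K)$, which is its linking number with the push-off determined by such a trivialization. The positive transverse push-off $K$ of $L$ is smoothly isotopic to $L$ as an oriented knot, and satisfies
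\begin{equation}\label{eq:pushoff}
\slk_F(K)=\tb(L)-\rot_F(L);
\end{equation}
see \cite[\S3.5]{Geiges}. In a tight contact structure these numbers are limited by the genus.

\begin{theorem}[Bennequin \cite{Bennequin}, Eliashberg \cite{Eliashberg}]
If $\xi$ is tight, then $\tb(L)+|\rot_F(L)|\le 2g(F)-1$.
\end{theorem}

For the standard three-sphere, Plamenevskaya \cite{Olga} replaced $g(F)$ by the concordance invariant $\tau$. Hedden \cite{Hedden} extended her result to every contact manifold whose \os\ invariant $c(\xi)$ is non-zero, by means of an integer $\tau_\xi(K,F)\le g(F)$ which we recall in Definition~\ref{defn:tau}. The purpose of this paper is to give a simpler proof of his theorem.

\begin{theorem}[Hedden]\label{thm:main}
Suppose that $c(\xi)\ne0$. Let $K\subset Y$ be an oriented null-homologous knot with Seifert surface $F$. Then every Legendrian representative $L$ of $K$ satisfies
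\begin{equation}\label{eq:main}
\tb(L)-\rot_F(L)\le 2\tau_\xi(K,F)-1 .
\end{equation}
Consequently,
\begin{equation}\label{eq:abs}
\tb(L)+|\rot_F(L)|\le 2\max\{\tau_\xi(K,F),\,\tau_\xi(-K,-F)\}-1 .
\end{equation}
\end{theorem}

\begin{remark}\label{rem:orientation}
In \cite[Theorem 1.2]{Hedden} the right side of \eqref{eq:abs} is written $2\tau_\xi(K)-1$, because $\tau_\xi$ is taken there to be independent of the orientation of $K$. Whenever it is independent, \eqref{eq:abs} is exactly that statement. In general the maximum cannot be dropped, as Example~\ref{ex:max} shows. The need for this correction was pointed out by Cavallo and Matkovi\v c, who state \eqref{eq:abs} for rational homology spheres \cite[Theorem 3.2]{CM}. What Hedden's argument establishes is the one-sided inequality \eqref{eq:main}. The sign of $\rot_F$ in it depends on the convention for orienting the knot in a Heegaard diagram; since we prove it for both orientations of $K$, both conventions are covered.
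\end{remark}

We know of two earlier routes to the theorem. Hedden's follows Plamenevskaya's. It combines the naturality of $c(\xi)$ under Legendrian surgery with the large surgery formula, which gives the bound up to an error of $2$. The error is then removed by passing to $K\#K\subset Y\#Y$ and using product formulas for $c(\xi)$ and $\tau_\xi$. For extensions of the result, see \cite{LiWu,HR}.

The second route is shorter to state. The Legendrian invariant of Lisca, Ozsv\'ath, Stipsicz and Szab\'o \cite{LOSS} specializes to $c(\xi)$, and Ozsv\'ath and Stipsicz \cite[Theorems 1.6 and 4.1]{OSt} proved that its Alexander grading is $(\tb-\rot_F+1)/2$; compare \cite{AC} for links. Here the work is in the grading formula. Its proof analyzes the homology of the open book, expresses the rotation number in terms of the page, and compares the result with a Chern class on the zero-surgery.

Our proof keeps the outline of the second route and replaces this computation. We make the transverse push-off $K$ meet each page of a supporting open book once. The Honda--Kazez--Mati\'c diagram then comes from a gradient field $V$ given by a one-line formula, and $K$ is a union of two flow lines. A second explicit field $R$ stands in for the Reeb field. The Alexander grading of the contact generator is an Euler number of $V^\perp$, and the self-linking number is an Euler number of $R^\perp$. On a suitable Seifert surface $V$ and $R$ never point the same way, so the two numbers differ only by a boundary term, which is the winding number of a circle.

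Besides the definitions, we quote two results: a transverse knot can be put in the binding of a supporting open book \cite{BEV}, and $c(\xi)$ is represented by an explicit generator \cite{HKM}. Neither concerns the classical invariants or the value of an Alexander grading.

Several ideas here are borrowed. The value of the grading in Proposition~\ref{prop:grading} is the one found in \cite{OSt}, and the step from it to the theorem is that of the second route. Our diagram is the one-strand case of the braid diagrams of Baldwin, Vela-Vick and V\'ertesi \cite{BVV}. Ramos and Huang \cite{RH} compared the vector field of the contact generator with $\xi$ in order to find the absolute grading of $c(\xi)$. What we contribute is the direct calculation, relative to the knot, in Section~\ref{sec:properties}.

\bigskip
\noindent{\bf Outline:} Section~\ref{sec:background} fixes conventions, states the two quoted results and defines $\tau_\xi$. Section~\ref{sec:properties} computes the grading of the contact generator. Section~\ref{sec:proof} deduces the theorem and gives the example mentioned above.

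\section{Background on \os\ theory}\label{sec:background}

Floer complexes have coefficients in $\Z/2\Z$ and are summed over all $\mathrm{Spin}^c$ structures.

\subsection{Relative Euler numbers}
Let $F\subset Y$ be a compact oriented surface, $v$ a nowhere zero section of $TY|_F$, and $u$ a section of $TY|_{\partial F}$ which is nowhere parallel to $v$. Orient the plane bundle $TY/v\cong v^\perp$ so that $v$, followed by an oriented basis, is an oriented basis of $TY$. We write
\[
e(v;u)\in\Z
\]
for the signed count of zeros of a generic section of $TY/v$ over $F$ which extends $u$. This number depends on $u$ only modulo $v$, is unchanged by homotopies of the pair $(v,u)$, and changes sign when $v$ is replaced by $-v$. The difference $e(v;u')-e(v;u)$ is the winding number of $u'$ relative to $u$ along $\partial F$.

Suppose that $K=\partial F$ is positively transverse to $\xi$, and that $v$ is positively transverse to $\xi$ and tangent to $K$. Then $TY/v\cong\xi$, and the definition of the self-linking number reads
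\begin{equation}\label{eq:sl}
\slk_F(K)=-e(v;\nu),
\end{equation}
where $\nu$ is the inward normal of $K$ in $F$.

\subsection{The knot Floer homology filtration}\label{subsec:filtration}
Let $(\Sigma,\alphas,\betas,w,z)$ be an admissible doubly-pointed Heegaard diagram for $(Y,K)$. It comes from a Morse function whose upward gradient $V$ crosses $\Sigma$ from the handlebody $U_\alpha$ to the handlebody $U_\beta$, with $\Sigma$ oriented as $\partial U_\alpha$. The knot $K$ is the closure of the flow lines through $w$ and $z$. As in \cite{OSt}, it is oriented upward at $w$ and downward at $z$. A generator $\x$ of $\CFa(Y)=\CFa(\Sigma,\alphas,\betas,w)$ determines a union $\gamma_\x$ of disjoint closed arcs, namely the flow lines through its coordinates together with their endpoints.

We use the standard description of the Alexander grading of \cite{Knots} by vector fields; see \cite[proof of Theorem 1.5]{Juhasz} and \cite[\S2.1]{Levine}. Take a tubular neighborhood $N$ of $K$ whose boundary meets $\Sigma$ in two meridians. Along $\partial N$ we require $V$ to be orthogonal to a vector field $\mu$ tangent to the meridians, to point out of $N$ in the interior of $U_\alpha$, and to point into $N$ in the interior of $U_\beta$. Changing $V$ in small balls around the arcs of $\gamma_\x$ gives a nowhere zero field on the knot exterior, which represents the relative $\mathrm{Spin}^c$ structure of $\x$. The grading $A(\x)$ is half of its first Chern class, relative to $\mu$, evaluated on $F$. We may isotope $F$ off the arcs $\gamma_\x$, and then the change in the balls is not seen:
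\begin{equation}\label{eq:A}
2A(\x)=e(V;\mu),\qquad\text{computed on }F\setminus\operatorname{int}N\text{ with }F\cap\gamma_\x=\emptyset .
\end{equation}
The generators with $A\le m$ span a subcomplex $\mathcal F(K,F,m)\subset\CFa(Y)$.

\begin{remark}
Since sign conventions vary, we check that the sign in \eqref{eq:A} is the one for which $A$ is a filtration. Sliding a positive intersection point of $F$ with $\gamma_\x$ past the index two critical point raises $e(V;\mu)$ by $2$. Hence $A(\x)-A(\y)=(\gamma_\x-\gamma_\y)\cdot F$. If $D$ is the domain of a Whitney disk from $\x$ to $\y$, then $\gamma_\x-\gamma_\y$ is homologous to $-\partial D$ in the knot exterior. So $A(\x)-A(\y)=-D\cdot K=n_z(D)-n_w(D)$, as it should be.
\end{remark}

\subsection{Open books and the contact invariant}
An open book with page $S$ and monodromy $h$, equal to the identity near $\partial S$, presents $Y$ as
\[
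Y=S\times[0,2\pi]\big/\!\sim,\qquad (q,2\pi)\sim(h(q),0),\qquad (q,\theta)\sim(q,\theta')\ \text{ for }q\in\partial S,
\]
with the product orientation. Let $(s,r)$ be collar coordinates on $S$, with $s\in\R/2\pi\Z$ orienting each component of $\partial S=\{r=0\}$. Then $(s,re^{i\theta})$ are smooth coordinates near the binding $B$. The open book \emph{supports} $\xi$ if some positive contact form for $\xi$ has its Reeb field positively tangent to $B$ and positively transverse to the interiors of the pages \cite{Etnyre}.

\begin{theorem}[{\cite[Lemma 6.5 and the discussion after it]{BEV}; see also \cite[Theorem 1.1]{Chatterjee}}]\label{thm:binding}
Every positively transverse knot in $(Y,\xi)$ is transversely isotopic to a binding component of an open book supporting $\xi$.
\end{theorem}

Set $U_\alpha=\{0\le\theta\le\pi\}$, $U_\beta=\{\pi\le\theta\le2\pi\}$ and $\Sigma=\partial U_\alpha$. Let $a_1,\dots,a_k$ be disjoint proper arcs cutting $S$ into a disk. Let $b_i$ be obtained from $a_i$ by a small isotopy which moves the endpoints positively along $\partial S$, such that $a_i$ meets $b_i$ in one interior point $q_i$, transversely and positively. Put
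\[
\alpha_i=\partial(a_i\times[0,\pi]),\qquad \beta_i=\partial(b_i\times[\pi,2\pi]),\qquad \x_\xi=\{(q_1,\pi),\dots,(q_k,\pi)\}.
\]
Place $w$ on the page $\theta=\pi$, outside the thin strips between the $a_i$ and the $b_i$. (If $S$ is a disk, $\x_\xi$ is the empty generator.)

\begin{theorem}[{Honda--Kazez--Mati\'c \cite[\S3.1 and Theorem 3.1]{HKM}}]\label{thm:HKM}
This diagram is weakly admissible. If the open book supports $\xi$, then $\x_\xi$ is a cycle in $\CFa(\Sigma,\betas,\alphas,w)$ representing the contact invariant $c(\xi)\in\HFa(-Y)$ of \cite{Contact}. The binding need not be connected.
\end{theorem}

\subsection{Definition of $\tau_\xi$}
The complex $\CFa(\Sigma,\betas,\alphas,w)$ is dual to $\CFa(\Sigma,\alphas,\betas,w)$ under the pairing for which the generators are orthonormal. Thus $c(\xi)$ can be evaluated on classes in $\HFa(Y)$.

\begin{defn}[Hedden \cite{Hedden}]\label{defn:tau}
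If $c(\xi)\ne0$, then $\tau_\xi(K,F)$ is the least $m$ such that $\mathcal F(K,F,m)$ contains a cycle $a$ with $\langle c(\xi),[a]\rangle\neq0$.
\end{defn}

This number depends only on $\xi$, the oriented knot type and the homology class of $F$. See \cite{HT} for the behavior of $c(\xi)$ under a change of basepoint.

\section{Properties of the contact generator}\label{sec:properties}

Throughout this section $K$ is a positively transverse knot with Seifert surface $F$. We are free to move $K$ by a transverse isotopy, carrying $F$ along.

\subsection{A diagram for $K$}
By Theorem~\ref{thm:binding}, we may assume that $K$ is a binding component $s\mapsto(s,0)$ of a supporting open book. Transversality is a $C^1$-open condition, so the knots $s\mapsto(s,te^{is})$ are transverse to $\xi$ for small $t\ge0$. For $t>0$ they cross each page once, transversely and positively. Replace $K$ by one of these. Choosing the product structure on the pages to follow $K$, we have
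\[
K=\{p\}\times[0,2\pi],
\]
where $p$ is an interior point of $S$ and $h$ is the identity near $p$.

Shrink the collar, and extend its coordinate $r$ to a Morse function on $S$ which is positive in the interior. We choose it so that its critical points are one maximum, at $p$, and saddles $q_1,\dots,q_k$ on a common level. Take a metric $\sigma$ on $S$ which is $ds^2+dr^2$ near $\partial S$ and is Euclidean in Morse coordinates near each critical point. Let
\[
W=-\nabla r,\qquad X=W\text{ rotated by }+\pi/2 .
\]
Thus $X$ is tangent to the level sets of $r$ and vanishes only at the critical points. Near $\partial S$ we have $W=-\partial_r$ and $X=\partial_s$. In polar coordinates $(\rho,\varphi)$ near $p$ we have $W=\rho\,\partial_\rho$ and $X=\partial_\varphi$.

Let $a_i$ be the unstable manifold of $q_i$ under $W$. These arcs cut $S$ into a disk containing $p$. Let $\psi$ be the flow of $X$ for a small time $\epsilon>0$, and put $b_i=\psi(a_i)$. The field $X$ is transverse to $a_i$ away from $q_i$. In Morse coordinates at $q_i$, the arc $a_i$ is the first axis and $\psi(y,0)=(y\cosh\epsilon,\,y\sinh\epsilon)$. Hence $a_i\cap b_i=\{q_i\}$, and the arcs are as in Theorem~\ref{thm:HKM}. After perturbing $h$ away from $\partial S\cup\{p\}$, the curves $\alphas$ and $\betas$ are transverse. We take
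\[
w=(p,\pi),\qquad z=(p,0).
\]

\subsection{Two vector fields}
Give $U_\alpha$ the metric $\sigma+r^2d\theta^2$, and give $U_\beta$ the metric $\psi_*\sigma+r^2d\theta^2$. Since $\psi$ preserves $r$, the gradient of the function $f=-r\sin\theta$ is
\begin{equation}\label{eq:V}
V=\sin\theta\;W_\theta-\frac{\cos\theta}{r}\,\partial_\theta,
\qquad
W_\theta=\begin{cases}W&\text{on }U_\alpha,\\ \psi_*W&\text{on }U_\beta.\end{cases}
\end{equation}
Near $\partial S$ and near $p$ the map $\psi$ is an isometry, so $W_\theta=W$ there. In particular, near $B$ the function $f$ is linear on the normal disks, and $V$ is a constant non-zero field tangent to them. Along $\Sigma=f^{-1}(0)$ the two halves of $V$ point in the same direction, from $U_\alpha$ to $U_\beta$. So the direction of $V$, which is all we use, is continuous across $\Sigma$. (To make $V$ smooth, cut off the first term of \eqref{eq:V} and rescale the second near $\Sigma$, away from $B\cup K$. This changes neither the disks below nor any Euler number.)

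The critical points of $f$ are $(p,\frac\pi2)$, $(q_i,\frac\pi2)$, $(q_i,\frac{3\pi}2)$ and $(p,\frac{3\pi}2)$, of index $0$, $1$, $2$ and $3$ respectively. By \eqref{eq:V}, the ascending disk of $(q_i,\frac\pi2)$ in $U_\alpha$ is $a_i\times[0,\pi]$, and the descending disk of $(q_i,\frac{3\pi}2)$ in $U_\beta$ is $b_i\times[\pi,2\pi]$. So $f$ induces the diagram of Theorem~\ref{thm:HKM}. The flow lines through $w$ and $z$ make up $K$, which runs upward at $w$. Thus $(\Sigma,\alphas,\betas,w,z)$ is a diagram for the oriented knot $K$, and
\[
\gamma_{\x_\xi}=\{q_1,\dots,q_k\}\times[\tfrac\pi2,\tfrac{3\pi}2].
\]

The second vector field is
\[
R=\partial_\theta+\chi X .
\]
Here $\chi$ is a cutoff function which equals $1$ on $\{\cos\theta\le0\}$ and near $B\cup K$, and vanishes near the support of $h$ in the page $\theta=0$. The field $R$ is smooth. It equals $\partial_s$ along $B$ and $\partial_\theta$ along $K$, and $d\theta(R)=1$ away from $B$.

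\begin{prop}\label{prop:R}
\leavevmode
\begin{enumerate}
\item[(a)] Outside $K\cup\gamma_{\x_\xi}$, the field $V$ is nowhere a non-negative multiple of $R$.
\item[(b)] $\slk_F(K)=-e(R;\nu)$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) Along $B$ the two fields are linearly independent. Suppose that $V=\lambda R$ with $\lambda\ge0$ at a point $(q,\theta)$ off $B$. Applying $d\theta$ gives $\lambda=-\cos\theta/r$. So $\cos\theta\le0$ and $\chi=1$, and the components along the page give
\[
\sin\theta\;W_\theta=\lambda X .
\]
If $q$ is a regular point of $r$, then $W_\theta$ and $X$ are linearly independent, because $dr(W_\theta)<0=dr(X)$ and $X\ne0$. This forces $\sin\theta=\cos\theta=0$, which is absurd. Hence $q$ is a critical point and $\theta\in[\frac\pi2,\frac{3\pi}2]$, so the point lies on $K\cup\gamma_{\x_\xi}$.

(b) Let $R_0$ be the Reeb field of a supporting contact form. Both $R_0$ and $R$ are positively tangent to $B$ and positively transverse to the pages, so no convex combination of them vanishes. Near $K$ both are positively transverse to $\xi$. Interpolating between them there gives a field $R_1$ which is positively transverse to $\xi$ everywhere and equals $R$ along $K$. The straight-line homotopy from $R_1$ to $R$ is nowhere zero and is fixed along $K$. Now apply \eqref{eq:sl} to $R_1$.
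\end{proof}

\subsection{The Alexander grading}

\begin{prop}\label{prop:grading}
$2A(\x_\xi)=\slk_F(K)+1$.
\end{prop}

\begin{proof}
Let $N=\{\rho\le\rho_0\}\times S^1$ be a small neighborhood of $K$. Along $\partial N$ the triple $(W,X,\partial_\theta)$ is an oriented frame, $X$ is tangent to the meridians, and
\[
V=\sin\theta\;W-\frac{\cos\theta}{r}\,\partial_\theta,\qquad R=X+\partial_\theta .
\]
So $N$ is as required in Subsection~\ref{subsec:filtration}, with $\mu=X$. Isotope $F$ so that it misses $\gamma_{\x_\xi}$ and meets $N$ in an annulus made of radial segments. Let $F_0=F\setminus\operatorname{int}N$, and note that $\theta$ increases by $2\pi$ along $\partial F_0$. Starting from \eqref{eq:A}, and computing Euler numbers over $F_0$, we claim that
\[
2A(\x_\xi)=e(V;X)\overset{(1)}{=}e(V;R)\overset{(2)}{=}-e(R;V)\overset{(3)}{=}1-e(R;W)\overset{(4)}{=}1+\slk_F(K).
\]

(1) On $\partial N$ the field $V$ has no $X$-component, so it is nowhere parallel to $X+t\,\partial_\theta$ for $0\le t\le1$.

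(2) By Proposition~\ref{prop:R}(a), the fields $V_t=(1-t)V-tR$, $0\le t\le 1$, do not vanish on $F_0$. On $\partial N$ the fields $V$ and $R$ are linearly independent, so $V+R$ is never parallel to $V_t$. Therefore
\[
e(V;R)=e(V;V+R)=e(-R;V+R)=-e(R;V).
\]

(3) Along $\partial N$ the pair $(\partial_\theta,W)$ is an oriented basis of $TY/R$. In this basis $V=(-\cos\theta/r,\ \sin\theta)$, which makes one clockwise turn along $\partial F_0$. Hence $e(R;V)=e(R;W)-1$.

(4) The radial field $\partial_\rho=W/\rho$ is nowhere parallel to $R$ on the annulus $F\cap N$, and along $K$ it is the inward normal $\nu$. So $e(R;W)$, taken over $F_0$, equals $e(R;\nu)$, taken over $F$. This is $-\slk_F(K)$ by Proposition~\ref{prop:R}(b).
\end{proof}

\section{Proof of the theorem}\label{sec:proof}

\noindent{\bf Proof of Theorem~\ref{thm:main}:}
Take $K$ to be the positive transverse push-off of $L$, and use the diagram of Section~\ref{sec:properties}. Let $a\in\mathcal F(K,F,m)$ be a cycle with $\langle c(\xi),[a]\rangle\ne0$. By Theorem~\ref{thm:HKM}, this pairing is the coefficient of $\x_\xi$ in $a$. So $\x_\xi$ occurs in $a$, and $m\ge A(\x_\xi)$. Proposition~\ref{prop:grading} and \eqref{eq:pushoff} now give
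\[
2\tau_\xi(K,F)\ \ge\ 2A(\x_\xi)\ =\ \slk_F(K)+1\ =\ \tb(L)-\rot_F(L)+1,
\]
which is \eqref{eq:main}. Reversing the orientations of $L$ and $F$ preserves the Thurston--Bennequin number and negates the rotation number. So \eqref{eq:main} for $-L$ reads
\[
\tb(L)+\rot_F(L)\le2\tau_\xi(-K,-F)-1,
\]
and the two inequalities together give \eqref{eq:abs}. \qed

\bigskip
We end by justifying Remark~\ref{rem:orientation}.

\begin{example}\label{ex:max}
Let $(Y,\xi)$ be Legendrian surgery on a $(2,5)$ torus knot in the standard three-sphere with $\tb=1$ and $\rot=2$. This is a zero-surgery, and $H_2(Y;\Z)$ has a generator $G$ with $\langle c_1(\xi),G\rangle=2$ by \cite[Proposition 2.3]{Gompf}. Since $\xi$ is Stein fillable, $c(\xi)\ne0$ \cite{Contact}.

Let $L$ be any null-homologous Legendrian knot in $Y$, with transverse push-off $K$ and Seifert surface $F$. For $n\in\Z$, choose a Seifert surface $F_n$ in the class $[F]+nG$. Replacing $F$ by $F_n$ shifts the Alexander gradings of all generators in one $\mathrm{Spin}^c$ structure by the same amount. For the $\mathrm{Spin}^c$ structure of $\x_\xi$, Proposition~\ref{prop:grading} shows that the shift is
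\[
\tfrac12\bigl(\slk_{F_n}(K)-\slk_F(K)\bigr)=-\tfrac n2\langle c_1(\xi),G\rangle=-n
\]
(compare \cite[Remark 1.3]{Hedden}). Thus $\tau_\xi(K,F_n)=\tau_\xi(K,F)-n$, while $\tb(L)+|\rot_{F_n}(L)|\ge\tb(L)$ for every $n$. For large $n$, inequality \eqref{eq:abs} would therefore be false with $\tau_\xi(K,F_n)$ in place of the maximum.
\end{example}

\end{document}
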